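\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[Lozenge Tilings of Polygons: Algebraic Growth Constants]{Lozenge Tilings of Polygons with Intrusions:\\ Algebraic Growth Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of lozenge tilings of a region is rarely given by a product formula, and it usually has large prime factors. We show that, to leading exponential order, the arithmetic features of MacMahon's formula hold for every simply connected polygon, with or without intrusions along an axis. The growth constant $\lim \M(N\Omega)^{1/N^2}$ is a finite product of special values of rational functions. It is always an algebraic number, and it is a unit at every prime above an explicit bound. It need not be rational, but for generic polygons with $3d$ sides its norm obeys a product formula of the same shape as MacMahon's.
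\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

MacMahon's theorem on boxed plane partitions says that a hexagon with side lengths $a,b,c,a,b,c$ has
\[
\frac{H(a)H(b)H(c)H(a+b+c)}{H(a+b)H(b+c)H(c+a)}
\]
lozenge tilings, where $H(n)\coloneqq 0!\,1!\cdots(n-1)!$. If the hexagon is dilated by $N$, this number grows like $\gamma^{N^2}$, where
\begin{equation}\label{eaa}
\gamma^2=\frac{a^{a^2}\,b^{b^2}\,c^{c^2}\,(a+b+c)^{(a+b+c)^2}}{(a+b)^{(a+b)^2}(b+c)^{(b+c)^2}(c+a)^{(c+a)^2}}.
\end{equation}

Many other regions are now known to have product formulas, among them hexagons with a core \cite{CEKZ}, a shamrock \cite{CK}, a fern \cite{Ci} or an intrusion \cite{By}. Such formulas are usually discovered by noticing that the tiling numbers have only small prime factors \cite{Pr}. This property is fragile. Byun and Lai \cite{BL} obtained product formulas for a hexagon with an intrusion that ends in a symmetric fern, and they reported that large primes appear when the fern is not symmetric. This leads to the following question.\\

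\textit{What remains of MacMahon's formula for a polygon that has no product formula?}\\

We answer it at the level of the growth constant $\gamma$. By the variational principle of Cohn, Kenyon and Propp \cite{CKP}, $\log\gamma$ is the integral of a dilogarithm evaluated on the solution of a free boundary problem. Nothing in this description suggests that $\gamma$ has arithmetic structure. Nevertheless, for every simply connected polygon we prove that $\gamma$ has a closed form (Theorem \ref{tca}), and that it is an algebraic number composed of small primes only (Theorem \ref{tcb}). No symmetry or genericity is assumed, and intrusions ending in arbitrary ferns are allowed. For generic polygons, we show that a product formula like \eqref{eaa} reappears when $\gamma^2$ is multiplied by its conjugates (Theorem \ref{tcc}). An octagon whose growth constant is a quadratic irrational shows that the conjugates are needed (Corollary \ref{tcd}).

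The closest earlier results concern limit shapes. Kenyon and Okounkov \cite{KO} proved that the frozen boundary is a rational curve when the sides of the polygon follow the three lattice directions cyclically. Astala, Duse, Prause and Zhong \cite{ADPZ} proved algebraicity of the frozen boundary for a much wider class of domains and dimer models. Growth constants have been evaluated for particular families without product formulas, for instance by Colomo and Pronko \cite{CP} for dominoes, and asymptotic expansions have been established for domains described by discrete log-gases \cite{BGG}. We are not aware of an earlier general result on the arithmetic nature of $\gamma$.

Our proof has three steps. We first describe the limit shape by rational functions. This uses the complex Burgers equation of \cite{KO}, the regularity theorem of De Silva and Savin \cite{DS}, the harmonic intercept function of Kenyon and Prause \cite{KP}, and Rad\'o's classical saddle point argument. For polygons without intrusions, most of this step is known from \cite{KO,ADPZ}. We then integrate the entropy by an identity of Pohozaev type. Finally, we show that the result has absolute value $1$ for all non-archimedean absolute values except those attached to small primes. This last step is in the spirit of Beckmann's theorem on good reduction of branched covers \cite{Be}.

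The polygons are defined in Section \ref{sec:2}. In Section \ref{sec:3}, we state the three theorems and apply the first one to the octagon. Section \ref{sec:4} collects what we need about limit shapes. The theorems are proved in Sections \ref{sec:5} and \ref{sec:6}, and one function-theoretic lemma is proved in Appendix \ref{sec:App}.

\section{Polygons with intrusions and their growth constants}\label{sec:2}

We draw the triangular lattice as $\Z^2$ with edges in the directions $(1,0)$, $(0,1)$ and $(1,1)$, and we call the line $x+y=0$ the \textit{axis}. In the equilateral picture, the axis is perpendicular to a family of lattice lines.

A \textit{polygon} is a bounded simply connected domain $\Omega$ whose boundary is traced by a closed path made of $n$ segments, the \textit{sides}, with endpoints in $\Z^2$, the \textit{corners}. Each side must be either \textit{straight}, meaning parallel to a lattice edge, or a \textit{wall}, meaning contained in the axis. The path may touch itself and may run along both banks of a slit. We write $\overline\Omega$ for the closed disc obtained by adding the boundary path to $\Omega$, with such coincident points kept distinct. The \textit{perimeter} $\ell$ is the number of unit steps in the path, where a step $\pm(1,-1)$ counts twice.

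A wall stands for a zigzag boundary. In particular, up to a displacement of each bank by one lattice step, an intrusion is a slit whose two banks are walls. A hexagon with an intrusion that ends in an arbitrary fern is therefore a polygon in our sense.

Let $T$ be the closed triangle with vertices $(0,0)$, $(1,0)$ and $(0,1)$. A continuous function $h$ on $\overline\Omega$ is \textit{admissible} if
\begin{itemize}
\item $h$ is locally Lipschitz in $\Omega$, with $\nabla h\in T$ almost everywhere,
\item $h$ is constant on each horizontal side, each vertical side and each wall, and
\item $h-x$ is constant on each side parallel to $(1,1)$.
\end{itemize}
We always assume that an admissible function exists. After a translation, the origin is a corner and the walls still lie on the axis. We require $h=0$ at that corner. This determines the boundary values $\varphi$ of $h$, and they are integers at all corners. Note that $|x|$, $|y|$ and $|x-y|$ are at most $\ell/2$ on $\overline\Omega$.

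Let $\M(N\Omega)$ be the number of integer-valued functions on the lattice points of $N\overline\Omega$ that have boundary values $N\varphi(\cdot/N)$ and increase by $0$ or $1$ along every edge $(1,0)$, $(0,1)$, $(1,1)$ of $N\overline\Omega$. These are the height functions of the lozenge tilings of $N\Omega$, with each wall replaced by the zigzag path just outside it. The \textit{growth constant} of $\Omega$ is
\[
\gamma(\Omega)\coloneqq\lim_{N\to\infty}\M(N\Omega)^{1/N^2}.
\]

Let $\mathrm{L}(\theta)\coloneqq-\int_0^\theta\log|2\sin v|\,dv$, and for $(s,t)\in T$ let
\[
S(s,t)\coloneqq\tfrac1\pi\big(\mathrm{L}(\pi s)+\mathrm{L}(\pi t)+\mathrm{L}(\pi(1-s-t))\big).
\]
This function vanishes on $\partial T$ and is strictly concave in the interior. The variational principle (\cite{CKP}; see \cite{Go} for lozenges) says that the limit exists and that\footnote{If the boundary touches itself, apply the principle to the pieces of a triangulation of $\Omega$. There are only $e^{O(N)}$ choices for the heights along the cuts, and $\lfloor Nh(\cdot/N)\rfloor$ is a height function for every admissible $h$.}
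\begin{equation}\label{eba}
\log\gamma(\Omega)=\max_{h\text{ admissible}}\int_\Omega S(\nabla h)\,dx\,dy.
\end{equation}

\section{Product formulas and arithmetic of growth constants}\label{sec:3}

Let $W$ and $G$ be nonconstant rational functions with real coefficients, and put $f\coloneqq d\log G/d\log W$. We call $(W,G)$ a \textit{spectral pair} if $(1-4W)f^2$ is finite wherever $W$ is finite. The zeros and poles of $W$ on the Riemann sphere are the \textit{marked points}. The form $d\log G=f\,d\log W$ is regular at all other points, so every zero or pole of $G$ is marked. For a marked point $a$, let $m_a$ and $r_a$ be the orders of $W$ and $G$ at $a$, negative at poles. Then $f(a)=r_a/m_a$ and $\sum_a r_a=0$. We define
\[
\tau_a\coloneqq\frac{G^{m_a}}{W^{r_a}}(a),\qquad \Gamma(W,G)\coloneqq\prod_a|\tau_a|^{r_a/m_a}.
\]

\begin{thm}\label{tca}
Let $\Omega$ be a polygon with $n$ sides and perimeter $\ell$. Each component of the liquid region of its limit shape determines a spectral pair $(W_i,G_i)$, and
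\begin{equation}\label{eca}
\gamma(\Omega)^2=\prod_i\Gamma(W_i,G_i).
\end{equation}
Moreover, $\sum_i\deg W_i\le 2n-2$, and every marked point satisfies $|m_a|\le2$ and $|r_a/m_a|\le\ell/2$.
\end{thm}

The liquid region and the pairs are constructed in Section \ref{sec:4}. Our main result is the following.

\begin{thm}\label{tcb}
For every polygon $\Omega$, the growth constant $\gamma(\Omega)$ is an algebraic number. Both $\gamma(\Omega)$ and its inverse are integral over the ring obtained from $\Z$ by inverting the primes less than $4n\ell$.
\end{thm}

For the third theorem, call a polygon \textit{cyclic} if its boundary is a simple path of $3d$ straight sides whose directions repeat cyclically. Its sides fall into three \textit{classes} of $d$ parallel sides. Write the line of the $k$th side as $x=r_k$, $-y=r_k$ or $y-x=r_k$, according to its class. A set $J$ of sides is \textit{balanced} if it contains exactly $j$ sides of each class for some $0<j<d$, and we then put $r_J\coloneqq\sum_{k\in J}r_k$. We call $r=(r_k)$ and the polygon \textit{generic} if $r_J\ne0$ for all balanced $J$, and $r_k\ne r_l$ whenever $k\neq l$ are in the same class.

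For cyclic polygons, the spectral pair is the one found by Kenyon and Okounkov \cite[Theorem 2 and Section 1.8]{KO}. In our notation, their result for a generic polygon reads as follows. There is a single pair, and $W=z(1-z)$ for a rational function $z$ of degree $d$. The orders of $G$ at the points where $z=0$, $1$ and $\infty$ are the numbers $r_k$ of the first, second and third class. Equivalently, $z$ and
\begin{equation}\label{ecb}
\Phi\coloneqq z(1-z)\,\frac{d\log G}{dz}
\end{equation}
parametrize a plane curve of degree $d$ whose dual is inscribed in the polygon. Polygons with sides of length zero are obtained as limits. The curve may then split, and its linear components are discarded.

\begin{thm}\label{tcc}
For each $d\ge2$, there are a positive integer $N_d$, a real number $\kappa>0$ and integers $\nu_0,\nu_1,\ldots,\nu_{d-1}$ with the following property. For every generic cyclic polygon $\Omega$ with $3d$ sides, $\gamma(\Omega)^2$ is a root of a monic polynomial in $\Q[X]$ of degree $N_d$ whose constant term is, up to sign,
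\begin{equation}\label{ecc}
\prod_{J}|r_J|^{\nu_{|J|/3}\,r_J^2}\cdot\prod_{\{k,l\}}\big(\kappa\,|r_k-r_l|^{\nu_0}\big)^{(r_k-r_l)^2}.
\end{equation}
Here $J$ runs over the balanced sets up to complement, and $\{k,l\}$ runs over the pairs of sides in the same class.
\end{thm}

The proof shows that $N_d$ counts, with multiplicity, the complex rational curves that satisfy the conditions of Kenyon and Okounkov, and that each of them contributes one root. For a hexagon there is only one such curve. The numbers $|r_J|$ are then $a$, $b$, $c$, $a+b+c$, the numbers $|r_k-r_l|$ are $a+b$, $b+c$, $c+a$, and \eqref{ecc} is \eqref{eaa}.

\begin{remark}
The theorems concern the leading exponential order only. They do not cover holes that are detached from the boundary, or walls on several different lines.
\end{remark}

If $\M(N\Omega)$ is a ratio of products of hyperfactorials $H(\alpha N+\beta)$ with rational $\alpha$, then some power of $\gamma(\Omega)$ is rational. The next example shows that this can fail.

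\begin{cor}\label{tcd}
Let $\Omega$ be the regular hexagon $\{0<x,y<4,\ |x-y|<2\}$ with the corner lozenge $[3,4]^2$ removed, and let $Y=(7+\sqrt{10})/3$. Then
\begin{equation}\label{ecd}
\gamma(\Omega)=\frac{(Y-1)^4\,(4-Y)^{25}\,(5-Y)^{36}}{2^{44}\,3^{9}\,(Y-2)^3\,(7-2Y)^{24}}\approx17.2 .
\end{equation}
Its norm from $\Q(\sqrt{10})$ to $\Q$ is $-5^{25}/(2^{48}3^{11})$, and no positive integer power of it is rational.
\end{cor}

\begin{proof}
The octagon is a cyclic polygon with $d=3$ and one side of length zero. Put $\zeta=2z-1$ and $p(X)=X(X-3)(X-4)$. The curve has $\Phi\in\{0,3,4\}$ at $\zeta=\pm1$ and $\Phi/\zeta\in\{0,\pm1\}$ at $\zeta=\infty$, so its equation is
\[
p(\Phi)+(1-\zeta^2)(\Phi-Y_0)=0
\]
for some $Y_0$. It splits only if $Y_0\in\{0,3,4\}$. In that case, let $y<y'$ be the other two roots of $p$. The liquid region would be the ellipse inscribed in a hexagon with sides $2$, $2$ and $y'-y-2>0$, and its two facets of slope $(0,0)$ would differ in height by $y'-y-2$. By Lemma \ref{tde} below, both heights lie in $\{0,2\}$. Thus $y'-y=4$, and the ellipse contains the corner $(3,3)$, which is impossible.

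The curve is therefore irreducible and rational, so $p(X)+X-Y_0$ has a double root $Y$. This gives $3Y^2-14Y+13=0$. In terms of the parameter $u=\zeta/(Y-\Phi)$ and the numbers $u_y=1/(Y-y)$, we have
\[
W=-\frac{p(Y)^2}{4(u^2-1)^2}\prod_{y\in\{0,3,4\}}(u^2-u_y^2),\qquad
G=\Big(\frac{u+u_3}{u-u_3}\Big)^{3}\Big(\frac{u+u_4}{u-u_4}\Big)^{4}\Big(\frac{u+1}{u-1}\Big)^{2}.
\]
At $a=u_3,u_4,1$, the orders $r_a$ are $-3,-4,-2$, and the numbers $|\tau_a|^{1/m_a}$ are the absolute values of
\[
\frac{27(7-2Y)^4}{(Y-2)(4-Y)^5},\qquad\frac{256(7-2Y)^3}{(Y-3)^2(5-Y)^6},\qquad\frac{64(Y-2)^3(Y-3)^4}{(Y-1)^2(4-Y)^5(5-Y)^6}.
\]
The points $a$ and $-a$ contribute equally to \eqref{eca}. Hence $\gamma$ is the absolute value of the fraction in \eqref{ecd} for one of the two roots $Y$, and $\gamma\ge1$ selects the larger root. The norms of $Y-1$, $4-Y$, $5-Y$, $Y-2$ and $7-2Y$ are $\frac23$, $\frac53$, $6$, $-1$ and $1$, which gives the norm of $\gamma$. If a power of $\gamma$ were rational, this norm would have absolute value $\gamma^2\geq1$. Its absolute value is less than $1$.
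\end{proof}

\section{Preliminaries: the limit shape of a polygon}\label{sec:4}

Let $h$ be a maximizer in \eqref{eba}. Its restriction to a subdomain maximizes the same integral for its own boundary values. We use two results of De Silva and Savin \cite[Section 4]{DS} on maximizers in bounded Lipschitz domains.
\begin{itemize}
\item The maximizer with given boundary values is unique, and an inequality between two maximizers that holds on the boundary holds everywhere.
\item The gradient of a maximizer is continuous in the interior, as a map to the sphere $T/\partial T$ obtained by collapsing $\partial T$ to a point.
\end{itemize}
The \textit{liquid region} $\mathcal L$ is the open set where $\nabla h=(s,t)$ lies in the interior of $T$. In $\mathcal L$, the function $h$ is analytic and satisfies the elliptic equation $\operatorname{div}\nabla S(\nabla h)=0$. Outside $\mathcal L$, we have $S(\nabla h)=0$ almost everywhere.

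Following \cite{KO}, define $z$ in the upper half-plane $\HH$, and real numbers $A$ and $B$, by
\[
\log z=A+i\pi s,\qquad-\log(1-z)=B+i\pi t.
\]
The law of sines gives
\begin{equation}\label{eda}
dS=B\,ds-A\,dt.
\end{equation}
The elliptic equation therefore reads $B_x=A_y$. Together with $t_x=s_y$, it gives the complex Burgers equation $(1-z)z_y=zz_x$. We make $\mathcal L$ a Riemann surface by declaring the form $(1-z)\,dx+z\,dy$ to be of type $(1,0)$. Since $z/(1-z)\in\HH$, the orientation is that of the $(x,y)$-plane. The functions $z$ and $\Phi\coloneqq x(1-z)+yz$ are then holomorphic. We put
\begin{equation}\label{edb}
W\coloneqq z(1-z),\qquad f\coloneqq\frac{\Phi}{1-2z}=\frac{x-y}2+\frac{x+y}{2(1-2z)},\qquad\omega\coloneqq f\,\frac{dW}W.
\end{equation}
Then $\omega=x\,d\log z-y\,d\log(1-z)$, so
\begin{equation}\label{edc}
\re\omega=x\,dA+y\,dB,\qquad\im\omega=\pi(x\,ds+y\,dt)=-\pi\,dc,
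\end{equation}
where $c\coloneqq h-xs-yt$ is the \textit{intercept} of the tangent plane.

\begin{lemma}\label{tda}
Suppose that points of $\mathcal L$ converge to $q\in\overline\Omega\setminus\mathcal L$ while $z\to z_0\in\HH$. Then either $q$ is a corner, or $q$ lies on a wall and $\re z_0=\frac12$.
\end{lemma}

\begin{proof}
By continuity of the gradient, $q\notin\Omega$. Suppose that $q$ lies inside a side, and take a small disc centered at $q$.

If the side is straight, we use the frozen extension of \cite{ADPZ}. Extend $h$ to the outer half-disc by an affine function whose gradient is a vertex of $T$. The slope along the diameter is extremal, so every competitor with the same values on the circle agrees with $h$ on the diameter. The extension is optimal on each half-disc, so it is a maximizer on the disc. Continuity in $T/\partial T$ now forces $\nabla h\to\partial T$ at $q$, which is a contradiction.

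If the side is a wall of height $\varphi_0$, extend $h$ by $2\varphi_0-h(-y,-x)$. This reflection exchanges $s$ and $t$ and preserves $S$. By uniqueness, the maximizer on the disc with these boundary values is invariant under the reflection. It thus equals $\varphi_0$ on the diameter, and so it equals the extension. Continuity of its gradient gives $s=t$ at $q$, that is, $\re z_0=\frac12$.
\end{proof}

\begin{lemma}\label{tdb}
On each component $\Lambda$ of $\mathcal L$, the function $z$ is nonconstant, and $\Lambda$ is conformally equivalent to $\HH$.
\end{lemma}

\begin{proof}
If $z$ were constant, Lemma \ref{tda} would give first $\Lambda=\Omega$, and then a contradiction at any straight side.

Take a polygonal Jordan curve in $\Lambda$. Its interior lies in $\Omega$. There is an $\varepsilon>0$ such that $\varepsilon\le\partial_eh\le1-\varepsilon$ near the curve for $e=(1,0),(0,1),(1,1)$. Comparing the maximizers $h+\varepsilon\delta$, $h(\cdot+\delta e)$ and $h+(1-\varepsilon)\delta$ for small $\delta>0$, we obtain the same bounds inside the curve. The interior is thus liquid, and $\Lambda$ is simply connected. It admits the nonconstant map $z$ to $\HH$, so it is not conformally equivalent to $\C$.
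\end{proof}

For $p\in T$, put $h_p\coloneqq h-p\cdot(x,y)$. A point of $\mathcal L$ where $\nabla h=p$ and $dz\ne0$ is a nondegenerate critical point of $h_p$, and it is a saddle by ellipticity. It has two ascending and two descending sectors.

\begin{lemma}\label{tdc}
Let $q$ be such a saddle. Its two ascending sectors lie in different components of $\{h_p>h_p(q)\}\subset\overline\Omega$, and each of these components contains a corner. Moreover, $z$ takes each value at most $n-1$ times in $\mathcal L$, counted with multiplicity.
\end{lemma}

\begin{proof}
Every component of a set $\{h_p>b\}$ or $\{h_p<b\}$ meets the boundary. Otherwise, replacing $h_p$ by $b$ on that component would strictly increase the integral in \eqref{eba}, by Jensen's inequality. As $h_p$ is affine on each side, the component contains a corner.

Join each saddle $q$ of $h_p$ to corners by two paths in $\{h_p>h_p(q)\}\cup\{q\}$, one through each ascending sector. This defines a multigraph on the $n$ corners, with one edge for each saddle. Suppose that it has a cycle or a loop, and let $q$ be a saddle of least value on it. Then there is a Jordan curve in $\{h_p\ge h_p(q)\}$ that passes through $q$ from one ascending sector to the other. It encloses a descending sector. Hence it encloses a component of $\{h_p<h_p(q)\}$, which cannot meet the boundary.

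So the multigraph is a forest for every choice of the paths. This proves the first claim, and it proves the bound for regular values of $z$. The bound for other values follows by perturbation.
\end{proof}

From now on, we fix a component $\Lambda$ and identify it with $\HH$, with coordinate $u$. The proof of the next lemma is given in Appendix \ref{sec:App}.

\begin{lemma}\label{tdd}
The functions $W$ and $f$ are real rational functions of $u$. As $u$ tends to a real point where $\frac14<W<\infty$, we have $x+y\to0$. The sum of $\deg W$ over all components is at most $2n-2$.
\end{lemma}

Since $z\in\HH$, the function $W$ omits $(-\infty,\frac14]$ on $\HH$. Its zeros and poles are therefore real or infinite, and they have order at most $2$. Since $(1-2z)^2=1-4W$, equation \eqref{edb} gives
\begin{equation}\label{edd}
|f|\le\ell\,\big(1+|1-4W|^{-1/2}\big).
\end{equation}
It follows that $\omega$ has at most simple poles, located at the zeros and poles $a$ of $W$, with residues $r_a\coloneqq m_af(a)$. The number $f(a)$ is the limit of $x$, $-y$ or $(x-y)/2$, according as $z$ tends to $0$, $1$ or $\infty$. Thus $|f(a)|\le\ell/2$. By \eqref{edc}, the intercept $c$ is constant on each boundary interval between these points, and it jumps by $\pm r_a$ at $a$.

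\begin{lemma}\label{tde}
Each of these constant values of $c$ is an integer. On an interval where $\nabla h$ tends to a vertex $p_0$ of $T$, it is the value of $h_{p_0}$ at a corner.
\end{lemma}

\begin{proof}
Suppose that the interval contains a point where $W>\frac14$. At that point, $s-t$ and $x+y$ tend to $0$, so $c-h\to0$. By Lemma \ref{tda}, the limit of $h$ is the height of a wall or a corner, which is an integer.

Now consider a point of the interval where $W<\frac14$. There $z$ tends to a real number other than $0$ and $1$, so $\nabla h$ tends to a vertex $p_0$. Put $g=h_{p_0}$, and suppose that $c$ is not a value of $g$ at a corner. Choose $\varepsilon>0$ such that $K\coloneqq\{|g-c|\le3\varepsilon\}$ contains no corner. Then $K$ misses every side on which $g$ is constant.

We define a smooth vector field near $K$. If $p_0=(0,0)$, take the constant field $(1,1)$. If $p_0=(1,0)$, the only sides meeting $K$ are horizontal sides and walls. In this case take $(-1,\theta)$, where $0\le\theta\le1$, with $\theta=0$ near the former and $\theta=1$ near the latter. The case $p_0=(0,1)$ is symmetric. In each case, the field is tangent to the sides that meet $K$, the function $g$ is nondecreasing along it, and one coordinate changes at unit speed. Hence every trajectory starting in $K$ reaches $\{g>c+\varepsilon\}$. The component of $\{g>c+\varepsilon\}$ that it enters is a locally constant function of the starting point. Therefore, two points of $\{g>c+\varepsilon\}$ that are joined by a path in $\{g>c-\varepsilon\}$ lie in the same component of $\{g>c+\varepsilon\}$.

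Take a point $q\in\Lambda$ with $dz\ne0$ close to the chosen boundary point, and let $p=\nabla h(q)$. Since $h_p(q)$ is the intercept at $q$, we may assume that $|h_p(q)-c|<\varepsilon/2$ and that $|h_p-g|<\varepsilon/2$ on $\overline\Omega$. Lemma \ref{tdc} gives two corners that are joined in $\{h_p\ge h_p(q)\}\subset\{g>c-\varepsilon\}$, but not in $\{h_p>h_p(q)\}\supset\{g>c+\varepsilon\}$. Both corners lie outside $K$, so they belong to $\{g>c+\varepsilon\}$. This contradicts the previous paragraph.
\end{proof}

Thus all the residues $r_a$ are integers, and $\omega=d\log G$ for the real rational function $G\coloneqq\prod_{a\ne\infty}(u-a)^{r_a}$. By \eqref{edd}, $(W,G)$ is a spectral pair. This is the pair attached to $\Lambda$ in Theorem \ref{tca}.

\section{Proof of Theorems \ref{tca} and \ref{tcb}}\label{sec:5}

\begin{proof}[Proof of Theorem \ref{tca}]
The bounds were proved in Section \ref{sec:4}. By \eqref{eba}, it remains to show that $2\int_\Lambda S\,dx\,dy=\log\Gamma(W,G)$ for each component $\Lambda$. Consider the form
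\[
\beta\coloneqq\frac1\pi\big(xA+yB-\log|G|\big)\im\omega+S\,(x\,dy-y\,dx).
\]
Let $E=x\partial_x+y\partial_y$. By \eqref{edc}, we have $d(xA+yB-\log|G|)=A\,dx+B\,dy$. Since $s_y=t_x$, we also have $\im\omega=\pi(Es\,dx+Et\,dy)$, and this form is closed. Using \eqref{eda}, we get
\[
d\beta=\big(A\,Et-B\,Es+ES+2S\big)\,dx\wedge dy=2S\,dx\wedge dy.
\]

Call a boundary point of $\HH$ \textit{special} if $W\in\{0,\frac14,\infty\}$ or $dW=0$ there. We choose $u$ so that $\infty$ is not special, and we apply Stokes' theorem to $\HH$ minus half-discs of radius $\varepsilon$ around the special points. The functions $x$ and $y$ are smooth up to the remaining boundary intervals. Indeed, $y-x=\im\Phi/\im z$, and on these intervals either $\im z>0$, or $z$ and $\Phi$ are real and $dz\neq0$. The form $\beta$ restricts to zero on these intervals: $\omega$ is real, $S=0$ where $W<\frac14$, and $x+y=0$ where $W>\frac14$.

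On the semicircles, $x$ and $y$ have uniformly bounded variation, because they are bounded semialgebraic functions of $u$. At a special point, either $S\to0$, or $\frac14<W<\infty$ and $x,y$ are smooth. Hence the second term of $\beta$ contributes $o(1)$ as $\varepsilon\to0$. So does the first term, unless the point is marked.

Let $a$ be marked. According as $z$ tends to $0$, $1$ or $\infty$, let $\xi$ denote $x$, $-y$ or $(x-y)/2$. Then $xA+yB=\xi\log|W|+o(1)$, and $\xi=f(a)+O(\varepsilon^{1/2})$ by \eqref{edb}. Therefore,
\[
xA+yB-\log|G|\longrightarrow-\frac1{m_a}\log|\tau_a|.
\]
The semicircle is traversed clockwise, so the integral of $\im\omega$ over it tends to $-\pi r_a$. The contribution of $a$ is thus $(r_a/m_a)\log|\tau_a|$. Summing over $a$ completes the proof.
\end{proof}

We recall some standard facts about Gauss norms (see \cite{BR}). Let $K$ be an algebraically closed field with a non-archimedean absolute value $\|\cdot\|$. For $R>0$, the formula $\|\sum a_iu^i\|_R=\max\|a_i\|R^i$ defines an absolute value on $K(u)$. For $F\ne0$, the function $\log\|F\|_R$ is continuous and piecewise linear in $\log R$. Its slope $\sigma_F$ is the number of zeros minus the number of poles of $F$ in $\|u\|<R$. For all but finitely many $R$,
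\begin{equation}\label{eea}
\|uF'/F-\sigma_F\|_R<1.
\end{equation}
Finally, for nonconstant $W\in K(u)$, every extension to $K(u)$ of the norm $\|\cdot\|_1$ of $K(W)$ is the norm $\|\cdot\|_1$ for a suitable affine coordinate $u$.

\begin{proof}[Proof of Theorem \ref{tcb}]
Fix one of the pairs $(W,G)$, and let $D=\deg W<2n$. The $\tau_a$ are real and $|m_a|\le2$, so $\Gamma^4=\prod_a\tau_a^{4r_a/m_a}$, with even integer exponents. Let $\|\cdot\|$ be any non-archimedean absolute value on $\C$ such that
\begin{equation}\label{eeb}
\|k\|=1\quad\text{for all integers }0<|k|<4n\ell.
\end{equation}
It suffices to prove that $\|\Gamma^4\|=1$. Indeed, a transcendental number has absolute value different from $1$ for some $\|\cdot\|$ that is trivial on $\Q$, so $\Gamma$ is then algebraic. The $p$-adic absolute values with $p\geq4n\ell$ give the second assertion.

\textit{Step 1: an integral equation for $f$.} Put $V=1/(1-4W)$, and let $P(V,X)$ be the characteristic polynomial of $f$ over $\C(W)$. By \eqref{edd}, the coefficient of $X^{D-i}$ is a polynomial in $V$ of degree at most $i/2$. We claim that all coefficients of $P\in\C[V,X]$ have norm at most $1$.

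The Gauss norms $\|\cdot\|_1$ in $V$ and in $W$ coincide, so it is enough to show that $\|f\|\le1$ for each extension of this norm to $\C(u)$. In a coordinate $u$ adapted to the extension, the reduction of $W$ is a nonconstant rational function of degree at most $D$. By \eqref{eeb}, the residue characteristic is $0$ or exceeds $D$, so the derivative of this reduction is nonzero. Hence $\|W'\|=\|W\|=1$, and $\|f\|=\|G'/G\|\le1$.

It follows that, for any coordinate $u$ and any $R$,
\begin{equation}\label{eec}
\|f\|_R\le\max\big(1,\|V\|_R^{1/2}\big).
\end{equation}
The roots of $P(1,X)$ and $P(0,X)$ are the values of $f$ at the zeros and at the poles of $W$. If $\|W\|_R\ne1$, then $\|V-1\|_R<1$ or $\|V\|_R<1$. Therefore, $\|f-\lambda\|_R<1$ for one of these values $\lambda=\lambda(R)$. The values lie in $\frac12\Z\cap[-\ell/2,\ell/2]$, so distinct ones are at distance $1$ by \eqref{eeb}. Thus $\lambda(R)$ is unique and locally constant.

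\textit{Step 2: comparison of two marked points.} Let $a$ and $b$ be distinct marked points, and choose $u$ so that $a=0$ and $b=\infty$. Define
\[
\psi(R)\coloneqq\log\|G\|_R-\lambda(R)\log\|W\|_R,
\]
where the second term is $0$ if $\|W\|_R=1$. This function is continuous and piecewise linear in $\log R$. We show that its slope is zero.

On an interval where $\|W\|_R\ne1$, the identity $uG'/G=f\cdot uW'/W$ and \eqref{eea} give $\|\sigma_G-\lambda\sigma_W\|<1$. On the other hand,
\[
|\sigma_G|\le\tfrac12\sum|r_a|\le D\ell/2,\qquad|\lambda\sigma_W|\le D\ell/2.
\]
So $2(\sigma_G-\lambda\sigma_W)$ is an integer of size less than $4n\ell$, and it vanishes by \eqref{eeb}.

On an interval where $\|W\|_R=1$, we have $\sigma_W=0$ and $\|V\|_R\ge1$. If $\|V\|_R=1$, then \eqref{eea} and \eqref{eec} give $\|uG'/G\|_R<1$. If $\|V\|_R>1$, then $\|uW'\|_R\le\|1-4W\|_R$, and \eqref{eec} gives $\|uG'/G\|_R\le\|V\|_R^{-1/2}<1$. In both cases $\|\sigma_G\|<1$, and so $\sigma_G=0$.

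Hence $\psi$ is constant. It equals $m_a^{-1}\log\|\tau_a\|$ for small $R$ and $m_b^{-1}\log\|\tau_b\|$ for large $R$. Thus $\|\tau_a\|^{1/m_a}$ is the same at all marked points. Since $\sum r_a=0$, we conclude that $\|\Gamma^4\|=1$.
\end{proof}

\section{Proof of Theorem \ref{tcc}}\label{sec:6}

Let $\mathcal H$ be the space of tuples of $3d$ distinct points $u_k\in\mathbb P^1$, up to M\"obius transformations, for which some rational function $z$ of degree $d$ takes the values $0$, $1$ and $\infty$ on the three classes. The function $z$ is determined by the points. The variety $\mathcal H$ is smooth and affine of pure dimension $2d-2$, and its coordinate ring is generated by the cross ratios of the $u_k$.

Let $\mathcal A$ be the space of vectors $r=(r_k)$ with $\sum r_k=0$, let $U\subset\mathcal A$ be the set of generic vectors, and put $\omega_r\coloneqq\sum r_k\,d\log(u-u_k)$. Let $\mathcal Y\subset\mathcal H\times U$ be the closed subvariety on which
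\[
\Phi\coloneqq z(1-z)\,\omega_r/dz
\]
has no poles outside the poles of $z$. These poles are then at most simple. For a given point of $\mathcal H$, such functions $\Phi$ form a space of dimension $d+1$, and each determines a vector $r\in\mathcal A$. Thus $\mathcal Y$ is an open subset of a vector bundle over $\mathcal H$. It is smooth of pure dimension $3d-1=\dim U$, and it is defined over $\Q$. By \eqref{ecb}, a generic cyclic polygon gives a point of $\mathcal Y$ over its vector $r$.

\begin{lemma}\label{tfa}
The projection $\mathcal Y\to U$ is finite.
\end{lemma}

\begin{proof}
We use the valuative criterion for integrality. Consider a point of $\mathcal Y$ over an algebraically closed non-archimedean field of residue characteristic $0$. Assume that $\|r_k\|\le1$, and that all the forms $r_J$ and $r_k-r_l$ defining $U$ have norm $1$. We must show that the cross ratios have norm at most $1$.

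Let $P(z,X)$ be the characteristic polynomial of $\Phi$. It is monic in $X$ and has total degree $d$. As in Step 1 above, its coefficients have norm at most $1$. On the three classes, we have $\Phi=r_k$, $\Phi=-r_k$ and $\Phi/z=r_k$, respectively.

Suppose that the reduction $\overline P$ has a proper monic factor. The roots of this factor at $z=0,1,\infty$ select a balanced set $J$. The sum of its roots is an affine function $\alpha+\alpha'z$, so $r_J\equiv\alpha-(\alpha+\alpha')+\alpha'=0$. This is excluded, so $\overline P$ is irreducible.

Choose $u$ adapted to an extension of the Gauss norm in $z$. The reductions satisfy $\overline P(\bar z,\overline\Phi)=0$, so $\bar z$ has the full degree $d$ and $\overline P$ is the characteristic polynomial of $\overline\Phi$. It has $d$ distinct roots over each of $0$, $1$ and $\infty$, so these three fibers of $\bar z$ consist of $3d$ distinct points. These points are the reductions of the $u_k$. Hence all cross ratios have norm $1$.
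\end{proof}

\begin{proof}[Proof of Theorem \ref{tcc}]
A finite map between smooth varieties of the same pure dimension is flat. Let $N_d$ be the degree of $\mathcal Y\to U$. Every element of $\Q[\mathcal Y]$ has a characteristic polynomial of degree $N_d$ over $\Q[U]$, and in particular a norm $\operatorname{Nm}$.

Take a coordinate in which all $u_k$ are finite. Let $\beta_k$ be the derivative at $u_k$ of $z$, $1-z$ or $1/z$, according to the class of $k$. For integer vectors $e,e'\in\mathcal A$, put
\[
\langle e,e'\rangle\coloneqq\prod_{k\ne l}(u_k-u_l)^{e_le'_k}\prod_k\beta_k^{-e_ke'_k}.
\]
This does not depend on the coordinate and is a unit of $\Q[\mathcal H]$. It is bimultiplicative, and symmetric up to sign. At the point given by a polygon, Theorem \ref{tca} says that $\gamma^2=\pm\langle r,r\rangle$. It remains to compute the norm.

The norm of a unit is a unit of $\Q[U]$. So, with $L$ running over the forms $r_J$ (up to complement) and $r_k-r_l$,
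\begin{equation}\label{efa}
\operatorname{Nm}\langle e,e'\rangle=\pm\exp\big(b(e,e')\big)\prod_LL^{\nu_L(e,e')},
\end{equation}
where $b$ is a real symmetric bilinear form and the $\nu_L$ are integral symmetric bilinear forms.

Let $\delta$ denote an infinitesimal variation on $\mathcal Y$, taken at fixed $u$. By the definition of $\mathcal Y$, the rational form $\delta z\cdot(\omega_r/dz)\,\omega_e$ has poles only at the points $u_k$. Near $u_k$,
\[
\delta z/z'=-\delta u_k+(u-u_k)\,\delta\log\beta_k+O\big((u-u_k)^2\big).
\]
The residue theorem therefore gives
\[
\sum_{k\ne l}e_lr_k\,\delta\log(u_k-u_l)-\sum_ke_kr_k\,\delta\log\beta_k=0.
\]
Summing over the sheets of $\mathcal Y\to U$ and using \eqref{efa}, we get $\sum_L\nu_L(e,r)\,dL/L=0$. The residue along $L=0$ shows that $\nu_L(e,r)=0$ whenever $L(r)=0$. Hence $\nu_L(e,e')$ is a multiple of $L(e)L(e')$. The multiple is an integer, because $L$ takes the value $1$ on an integer vector.

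Permutations within the classes, and permutations of the three classes, act on $\mathcal Y$ and preserve $\langle\cdot,\cdot\rangle$ up to sign. So the multiple is the same for all forms $r_k-r_l$, and for $r_J$ it depends only on $|J|$. The form $b$ is also invariant. If $e$ is the divisor of $z$ or of $1-z$, then $\langle e,\cdot\rangle=\pm1$, so $b$ descends to the quotient of $\mathcal A$ by these two vectors. This quotient is an irreducible representation of the permutation group. Therefore, $b(e,e)$ is a constant multiple of $\sum_{\{k,l\}}(e_k-e_l)^2$. Putting $e=e'=r$ in \eqref{efa} and evaluating at $r$ gives \eqref{ecc}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{tdd}}\label{sec:App}

\textit{Step 1: $W$ approaches $\R\cup\{\infty\}$ at the boundary.} The map $z\mapsto z(1-z)$ sends the two quadrants $\{z\in\HH:\re z\lessgtr\frac12\}$ bijectively onto the two half-planes. So it suffices to show that $z|_\Lambda$ is proper over each quadrant $Q$ that meets its image.

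By Lemma \ref{tdc}, the number of preimages in $\Lambda$ of a point of $Q$, counted with multiplicity, has a maximum. It is attained on an open set $Q'$, over which $z$ is proper. The function
\[
\Pi\coloneqq\prod_{\text{corners }(x_0,y_0)}\big(\Phi-x_0(1-z)-y_0z\big)
\]
is holomorphic and has no zeros in $\Lambda$. Define $F$ on $Q'$ as the product of $\Pi$ over the preimages, and put $F=0$ on $Q\setminus Q'$. When a point of $Q'$ approaches $Q\setminus Q'$, one of its preimages leaves every compact subset of $\Lambda$. By Lemma \ref{tda}, it can accumulate only at corners. So $F$ is continuous, and it is holomorphic where it is nonzero. By Rad\'o's theorem, $F$ is holomorphic in $Q$, and $Q\setminus Q'$ is discrete.

Let $v$ map $\Lambda$ conformally onto the unit disc. The symmetric functions of the values of $v$ at the preimages are bounded, so they extend holomorphically to $Q$. The largest modulus of a root of the corresponding polynomial is subharmonic. It is less than $1$ on $Q'$, and it equals $1$ on $Q\setminus Q'$. By the maximum principle, $Q'=Q$.

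\textit{Step 2: $W$ is rational.} By Lemma \ref{tdc}, the image of $W$ has finite spherical area, counted with multiplicity. By the length--area inequality, around any boundary point there are arbitrarily small half-discs $\Delta$ whose semicircles are mapped into arbitrarily small closed spherical discs $\Sigma$. By Step 1, the boundary of $W(\Delta)$ lies in $\Sigma\cup\R\cup\{\infty\}$. The complement of this set has two components, each of area close to that of a hemisphere. The open set $W(\Delta)$ has small area, so it misses both and lies in $\Sigma$.

Thus $W$ extends continuously to the boundary, with values in $\R\cup\{\infty\}$. By the reflection principle, it is a real rational function. Its degree is the sum of the degrees of $z|_\Lambda$ over the two quadrants, so Lemma \ref{tdc} gives the bound $2n-2$.

\textit{Step 3: $f$ is rational.} On a boundary interval where $W<\frac14$, the function $z$ becomes real, so $\im f\to0$ by \eqref{edb}. At a boundary point where $\frac14<W<\infty$, the cluster set of $(x,y)$ is connected, and by Lemma \ref{tda} it lies in the union of the walls and the corners. Suppose that it is a corner $(x_0,y_0)$ off the axis. The same then holds at all nearby boundary points. So $\Phi-x_0(1-z)-y_0z$ tends to $0$ on an interval and vanishes identically, which is absurd. Hence $x+y\to0$, and again $\im f\to0$.

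By reflection, $f$ is holomorphic on the sphere outside the finite set where $W\in\{\frac14,\infty\}$. By \eqref{edb}, it has at most polynomial growth at those points. Hence it is a real rational function. \qed

\end{document}
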